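\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}
\newcommand{\V}{\mathcal V}
\newcommand{\e}{\varepsilon}
\newcommand{\cav}{\mathrm{Cav}\,}
\newcommand{\dist}{\mathrm{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Convergence of $V_N/\sqrt N$ in finite repeated games]{On the convergence of $V_N/\sqrt N$ in all finite almost-fair repeated games with incomplete information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V_N$ be the value of an $N$-stage zero-sum game with incomplete information on one side, the stage payoffs being summed. We prove that $V_N/\sqrt N$ converges in every almost-fair game with finitely many states and actions. More generally, $(V_N-N\,\cav u)/\sqrt N$ converges whenever $\cav u$ is affine. Nothing is assumed about the optimal strategies of the non-revealing game or about a limit equation.

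The reason for convergence is algebraic. We show that convergence fails for compact action sets. We also show that in a finite game the limit may be positive although, at every fixed belief, all sufficiently small revelations are worthless.
\end{abstract}

\maketitle

\section{Introduction}
A player who acts on private information in a repeated game gradually gives it away. Aumann and Maschler~(1995)~\cite{AM} found the long-run worth of this information in the zero-sum case. If $u(p)$ is the value of the one-stage game in which nobody is informed, then
$$0\le V_N(p)-N\,\cav u(p)\le C\sqrt N .$$
In \emph{almost-fair} games, where $u\equiv0$, the error term is the whole value of information. Zamir~(1971)~\cite{Z} showed that it can be of the order of $\sqrt N$. Does $V_N/\sqrt N$ then have a limit?

Mertens and Zamir~(1976, 1995)~\cite{MZ76,MZ95} proved convergence for a class of two-state games and discovered the normal density in the limit. De~Meyer~(1996B)~\cite{DB} explained this by the Central Limit Theorem and enlarged the class. De~Meyer~(1996A)~\cite{DA} considered square games in which the informed player has a unique non-revealing optimal strategy, completely mixed and independent of the prior. He obtained convergence provided that a certain partial differential equation has a smooth solution. Limits are also known for games with the invariance properties of a financial market (De~Meyer~(2010)~\cite{D10}, Gensbittel~(2013)~\cite{G13}) and for the related problem of prediction with expert advice (Drenska and Kohn~(2020)~\cite{DK}). Sandomirskiy~(2018)~\cite{S} found a much wider class of games with $\sqrt N$-growth and posed the existence of the limit as an open problem.

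Theorem~\ref{th1} solves this problem for all finite almost-fair games. It covers, more generally, all finite games with affine $\cav u$. It gives no formula for the limit, and games with non-affine $\cav u$ remain outside its scope.

The usual route to such a result is to compute the profit from an infinitesimal revelation at each belief and to solve the resulting equation or control problem. Example~\ref{ex2} shows that this route can give a wrong answer. The profit may be concentrated in layers whose width vanishes as $N\to\infty$. Theorem~\ref{th2} shows that with compact action sets such layers can destroy convergence. The situation recalls stochastic games, whose values converge for semi-algebraic reasons (Bewley and Kohlberg~(1976)~\cite{BK}) and may diverge when action sets are compact (Vigeral~(2013)~\cite{V}).

We therefore compare two horizons directly, turning the values of extremely long games into an upper bound for a long one. There are two obstacles. Inside the simplex, layers accumulate on curved surfaces, and the belief may drift from one layer to another. A related effect occurs in control across an interface (Barles, Briani, and Chasseigne~(2013)~\cite{BBC}). We record the arrangement of the layers through the slopes that concave functions can have on them. We then rebuild a concave function from these slopes, using the Lipschitz stratifications of Mostowski~(1985)~\cite{M}. Near the boundary of the simplex, the belief may cross unboundedly many scales. This is handled by a maximum principle for the exponents of its coordinates.

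The results are stated in Section~\ref{s2}. Section~\ref{s3} deduces Theorem~\ref{th1} from an approximation result for concave functions, which is proved in Section~\ref{s4}. Section~\ref{s5} proves Theorem~\ref{th2}, and Section~\ref{s6} collects open questions.

\subsection{Notation, the recurrent equation, and Zamir's game}
A state $k\in K$ is drawn according to $p\in\Delta(K)$ and is told to Player~1, the maximizer. The $I\times J$ matrix game $A^k$ is then played $N$ times. Actions are observed, and payoffs are not. The value for the expected sum of payoffs is $V_N(p)$. The value of the \emph{non-revealing game} $A^p=\sum_kp_kA^k$ is $u(p)$, and $\cav u$ is its least concave majorant. We put $d=|K|$ and extend $V_N$ and $u$ to $\R^d_+$ by homogeneity. The functions $V_N$ are concave.

For a random vector $P$ with finitely many values put
$$\V(P)=\min_{\pi\in\Delta(J)}\E\max_{i\in I}\sum_j\pi_jA^P_{ij}.$$
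Then $|\V(P)-\V(P')|\le C\,\E|P-P'|$, and $\V(p)=u(p)$ for non-random $p$. We use the recurrent equation in the form of Gensbittel~(2015)~\cite[Proposition~3.5]{G15}:
\begin{equation}\label{rec}
V_{n+1}(p)=\max_{P\ge0,\ \E P=p}\big[\V(P)+\E V_n(P)\big],\qquad V_0=0.
\end{equation}
Thus $V_N(p)$ is the maximum of $\E\sum_{m<N}\V(p^{m+1})$ over finitely-valued martingales in $\Delta(K)$ with $p^0=p$. Here $\V$ is applied to the conditional law given the past.

\begin{example}[Zamir's game]\label{ex1}
The rows are $T,B$, the columns are $L,R$, and
$$A^0=\begin{pmatrix}3&-1\\-3&1\end{pmatrix},\qquad A^1=\begin{pmatrix}2&-2\\-2&2\end{pmatrix}.$$
For every $p$, some mixture $\pi^*(p)$ of the columns makes both rows of $A^p$ pay $0$. If $P=p\pm h(1,-1)$ with equal probabilities, then choosing $T$ or $B$ according to the sign earns $h$ against either column.
\end{example}

\section{Results}\label{s2}
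\begin{theorem}\label{th1}
Let $I,J,K$ be finite and let $\cav u$ be affine. Then the limit
$$\Phi(p)=\lim_{N\to\infty}\frac{V_N(p)-N\,\cav u(p)}{\sqrt N}$$
exists for every $p\in\Delta(K)$. In particular, $V_N(p)/\sqrt N$ converges in every finite almost-fair game.
\end{theorem}

Since $\Phi$ is concave and non-negative, we obtain a dichotomy.
\begin{corollary}
In a finite almost-fair game, either $V_N(p)=o(\sqrt N)$ for all $p$ of full support, or $V_N(p)\sim\Phi(p)\sqrt N$ with $\Phi(p)>0$ for all such $p$. The second case holds for all the games with $\sqrt N$-growth found in~\cite[Theorem~2.2]{S}. For the class of~\cite{DA}, convergence needs no hypothesis on the differential equation.
\end{corollary}

\begin{example}[A profit invisible at every fixed belief]\label{ex2}
Add to Zamir's game a row $S$, a column $D$, and a state $2$. Row $S$ always pays $0$. Column $D$ pays $0$ in states $0$ and $1$. In state $2$, rows $T$ and $B$ pay $-1$ against $L,R$ and $1$ against $D$. The strategies $S$ and $\pi^*(p)$ show that $u\equiv0$.

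For each fixed $p$ we have $\V(P)=0$ whenever $P\in\Delta(K)$ has mean $p$ and is close enough to $p$. Indeed, Player~2 uses $\pi^*(p)$ if $p_2>0$, and $D$ if $p_2=0$.

Nevertheless, $\Phi>0$ at every prior of full support. Put $h=1/(10\sqrt N)$. With probability bounded away from zero, Player~1 first moves the belief to the point with $p_0=p_1$ and $p_2=h/2$. He then runs a random walk with steps $\pm h(1,-1,0)$. It stays in the simplex for $N$ stages with probability at least $1/2$, and each step has $\V\ge\min(h-p_2,p_2)=h/2$. At all other stages $\V\ge0$, because of row $S$.
\end{example}

\begin{theorem}\label{th2}
There is an almost-fair game with three states, compact action sets, and continuous payoffs such that, for every $p$ of full support,
$$0=\liminf V_N(p)/\sqrt N<\limsup V_N(p)/\sqrt N .$$
\end{theorem}

\section{Coherent slopes, boundary layers, and proof of Theorem~\ref{th1}}\label{s3}
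We first state the approximation result, Proposition~\ref{approx}, and then deduce the theorem from it. Below, $\B$ is the closed unit ball, $B(y,r)$ is an open ball, and $\partial f$ is the superdifferential. A \emph{step} is a finitely-valued random vector with mean zero.

\subsection{Definable sets}
\emph{Definable} refers to the real field with all power functions $x^r$, $r\in\R$. This structure contains the semi-algebraic sets and is o-minimal and polynomially bounded. We use the following standard facts (Miller~(1994)~\cite{Mi}, van den Dries and Miller~(1996)~\cite{DM}).
\begin{enumerate}
\item[(D1)] Choices can be made definably. A definable function is $C^3$ off a nowhere dense definable set. A definable set is a finite union of points and $C^3$ graphs over open subsets of coordinate subspaces. Its frontier has smaller dimension.
\item[(D2)] As $\e\to0$, a definable function of $\e$ either vanishes identically or is equivalent to $c\e^r$. In a definable family only finitely many $r$ occur. In particular, the minimum of a positive continuous definable function over a definable family of compact sets $M_\rho$ is at least $\rho^C$ for small $\rho$.
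\item[(D3)] If $n(x,\e)$ is definable and tends to $0$ for each $x$, then off a nowhere dense definable set it tends to $0$ locally in $C^2$.
\end{enumerate}
For (D3), note that $n$ and its derivatives have limits in $[-\infty,\infty]$, locally uniformly off such a set, by (D1) and (D2). A non-zero limit on an open set would contradict the mean value theorem.

Definable data may depend on additional parameters. \emph{Exponents never depend on the parameters, and ``for small $\e$'' means for $\e$ below a positive definable function of them.} We split the parameter set into finitely many definable pieces without comment.

A \emph{germ} is a definable map $n(\e)$, considered for small $\e>0$. It \emph{lies in} a family of sets $S(\e)$ if $n(\e)\in S(\e)$ for all small $\e$. A map $z$ assigning vectors to germs is \emph{coherent} if, for every cycle of germs $n_1,\dots,n_l,n_{l+1}=n_1$,
\begin{equation}\label{coh}
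\sum_i\langle z(n_i),n_{i+1}-n_i\rangle\ge-o\Big(\sum_i|n_{i+1}-n_i|\Big),\qquad \e\to0.
\end{equation}
This is an asymptotic form of the cyclic monotonicity of supergradients.

\subsection{The approximation result}
Let $\Omega$ be $\R^d$ or the open positive orthant, and put
$$\Omega_\rho=\{y\in\Omega:\ |y|\le1/\rho,\ \dist(y,\partial\Omega)\ge\rho\}.$$
Fix finitely many definable families $S_\alpha(\e)\subset\R^d$. Given an exponent $\nu>0$, let $S^-_\alpha$ be the open set of points at distance more than $\e^\nu$ from the complement of $S_\alpha(\e)$.

A \emph{graph} is a set $\{(x,\psi(x))\}\subset\Omega$, up to a permutation of coordinates, where $\psi$ is definable and $C^3$ on an open subset of $\R^b$, $1\le b\le d$. For a concave $f$ on $\Omega$ put $F(x)=f(x,\psi(x))$. Let $Z(x)$ be the superdifferential of $n\mapsto f(x,\psi(x)+n)$ at $0$. The function $F$ is locally semi-concave, so it is twice differentiable almost everywhere. At such points the quadratic form
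$$Q_{x,z}=\langle z,D^2\psi(x)\rangle-D^2F(x),\qquad z\in Z(x),$$
is non-negative. Indeed, $z$ extends to a supergradient of $f$, and so $F-\langle z,\psi\rangle$ lies below its tangent plane at $x$.

\begin{definition}
A \emph{system} consists of a concave function $f$ on $\Omega$, closed convex sets $Z_\alpha\subset Z$ with $\partial f\subset Z$, and functions $\gamma_\alpha(y,\zeta)\ge0$ of a point and the law of a step. We impose two conditions.

First, $f$ and $\gamma_\alpha$ are $\rho^{-2}$-Lipschitz on $\Omega_\rho$ for all $\rho<1$, the distance between steps being $\E|\zeta-\zeta'|$.

Second, for every graph and almost every $x$, there is a coherent map $n\mapsto z(n)\in Z(x)$ on the germs tending to $0$ in $\R^{d-b}$ with the following property. If $(x,\psi(x)+n)$ lies in $S_\alpha$, then $z=z(n)$ satisfies
\begin{equation}\label{valid}
\begin{gathered}
(\nabla F(x)-D\psi(x)^Tz,\ z)\in Z_\alpha,\\
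\tfrac12\E Q_{x,z}(\zeta)\ge\gamma_\alpha\big((x,\psi(x)),(\zeta,D\psi(x)\zeta)\big)\quad\text{for all steps $\zeta$ in }\R^b.
\end{gathered}
\end{equation}
\end{definition}

\begin{definition}
A function $g$ \emph{fits $\alpha$ at $y$ with loss $\beta$ and error $\rho$} if there are $z\in(1-\beta)Z_\alpha+\beta Z+\rho\B$ and a quadratic form $H\ge0$ such that
\begin{align*}
g(y+\xi)&\le g(y)+\langle z,\xi\rangle-\tfrac12H(\xi)&&\text{for }|\xi|\le\sqrt\e,\\
\tfrac12\E H(\zeta)&\ge(1-\beta)\gamma_\alpha(y,\zeta)-\rho&&\text{for steps with }|\zeta|\le1/\rho.
\end{align*}
\end{definition}

The definition of a system involves only the limit $\e\to0$. The next proposition returns to a fixed $\e$.

\begin{proposition}\label{approx}
Given $\Omega$, $(S_\alpha)$, $\nu$, and $\beta\in(0,1)$, there are a finite set $X$ and an exponent $\theta>0$ with the following property. For small $\e$ and $\rho=\e^\theta$, every system admits a concave $g$ on $\Omega_{\rho/2}$ with $|g-f|\le\rho$ that fits $\alpha$, with loss $\beta$ and error $\rho$, at every $y\in\Omega_\rho\cap S^-_\alpha$ with $\dist(y,X)\ge\rho$.
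\end{proposition}
The statement remains true if $\theta$ is decreased.

\subsection{Reduction to finitely many gain functions}
Subtracting a constant from each $A^k$, we assume that $\cav u=0$. Then $u\le0\le V_1$. By~\eqref{rec}, concavity, and the bound of Aumann and Maschler,
\begin{equation}\label{basic}
0\le V_n(p)\le V_{n+m}(p)\le V_n(p)+V_m(p)\le V_n(p)+C\sqrt m\,|p|.
\end{equation}
Being concave and non-negative on $\R^d_+$, the function $V_n$ is non-decreasing in each coordinate.

Put $\Gamma(\e,p,\zeta)=\max\{\V(p+\e\zeta),0\}/\e$. This function is $C$-Lipschitz in $\zeta$ and $C/\e$-Lipschitz in $p$, and $\Gamma\le C\E|\zeta|$. If $p+\e\zeta\ge0$, then~\eqref{rec}, \eqref{basic}, and concavity give
\begin{equation}\label{one}
\e V_{n+1}(p)\ge\e^2\Gamma(\e,p,\zeta)+\E\,\e V_n(p+\e\zeta).
\end{equation}

Fix $\beta\in(0,1)$. Take a finite $\beta$-net $\{\zeta^i\}$, for the Kantorovich metric, among the steps bounded by $2/\beta$. Truncating at $1/\beta$ and recentring shows that any step $\zeta$ is within $\beta+2\beta\E|\zeta|^2$ of the net. Partition the pairs $(\e,p)$ according to the integer parts of the numbers $\Gamma(\e,p,\zeta^i)/\beta$. This gives finitely many semi-algebraic sets $E_\alpha$. The functions $\Gamma_\alpha(\zeta)=\inf_{E_\alpha}\Gamma(\cdot,\cdot,\zeta)$ are $C$-Lipschitz, and
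$$\Gamma_\alpha\le\Gamma\le\Gamma_\alpha+C\beta(1+\E|\zeta|^2)\quad\text{on }E_\alpha.$$

Let $D_\e=\{p:\ p_k\ge\e^2,\ \sum p_k\le2\}$. For $n\le\e^{-2}$ and $p\in D_\e$ define
$$U_\e(n,p)=\sup\E\sum_{m<n}G_m,\qquad G_m=(1-\beta)\,\e^2\,\Gamma_{\alpha_m}\Big(\frac{p^{m+1}-p^m}\e\Big).$$
The supremum is over finitely-valued martingales in $D_\e$ starting at $p$. The label $\alpha_m$ is given by $(\e,p^m)\in E_{\alpha_m}$, and $\Gamma_{\alpha_m}$ is applied to the conditional law. Since $\sum\E|p^{m+1}-p^m|^2\le4$, we have $U_\e\le C$. For $p\in\Delta(K)$ and $\e=N^{-1/2}$ we also have
\begin{equation}\label{VU}
V_N(p)/\sqrt N\le U_\e\big(N,p+(\e^2,\dots,\e^2)\big)+C\beta+C\e,
\end{equation}
where $C$ depends only on the game.

\subsection{Limit values form systems}
Fix a free ultrafilter on the horizons $N'$, and put $\e'=N'^{-1/2}$. For $w\in[0,2]^d$, let $\e^wy$ have coordinates $\e^{w_k}y_k$. Let $\Pi$ be the projection onto the coordinates with $w_k=0$. Taking limits along the ultrafilter, define on the open orthant $\Omega$
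$$f_w(t,y)=\lim\e'V_{\lfloor t/\e'^2\rfloor}(\e'^{\,w}y).$$
This function is concave in $y$ and vanishes at $t=0$. By~\eqref{basic},
\begin{equation}\label{time}
0\le f_w(t+h,y)-f_w(t,y)\le C\sqrt h\,|\Pi y|.
\end{equation}
Since $V_n$ is monotone and eventually $\e'<\e$,
\begin{equation}\label{mono}
f_{w'}(t,\e^{-w'}p)\le f_w(t,\e^{-w}p)\quad\text{if $w'\ge w$ coordinatewise.}
\end{equation}

Fix $w$. Let $S_\alpha(\e)$ be the $2\e^2$-neighbourhood of $\{y:(\e,\e^wy)\in E_\alpha\}$, and take $\nu=2$. For $t\in[0,1]$ and $\tau\in(0,1)$ put
$$\bar f(t,y)=\frac1\tau\int_t^{t+\tau}f_w(t',y)\,dt',\qquad q(t,y)=\partial_t\bar f=\frac{f_w(t+\tau,y)-f_w(t,y)}\tau\ge0.$$

\begin{lemma}\label{system}
After multiplication by $\tau/C$, the functions $\bar f(t,\cdot)$ and $\gamma_\alpha(y,\zeta)=\max\{\Gamma_\alpha(\Pi\zeta)-q(t,y),0\}$ form a system with $Z_\alpha=Z=\R^d$.
\end{lemma}
\begin{proof}
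The Lipschitz bounds follow from $0\le\partial_kf_w\le f_w/y_k$. By equicontinuity, $f_w$ is a locally uniform limit along an ordinary sequence, which in this proof we denote by $\e\to0$. Let $h_\e(y)$ be the average of $\e V_n(\e^wy)$ over $\lfloor t/\e^2\rfloor\le n<\lfloor(t+\tau)/\e^2\rfloor$. These concave functions tend to $\bar f(t,\cdot)$. Averaging~\eqref{one} gives
\begin{equation}\label{avg}
h_\e(y)-\E h_\e(y+\e\zeta)\ge\e^2\big(\Gamma_\alpha(\Pi\zeta)-q(t,y)-o(1)\big).
\end{equation}
This is uniform over bounded steps and locally uniform over $y$ within $O(\e^2)$ of $S_\alpha(\e)$.

Fix a graph. Call a \emph{wing} a definable map $n(x,\e)$, with $x$ in an open set, that tends to $0$ for each $x$. Put $y_\e(x)=(x,\psi(x)+n(x,\e))$ and $F_\e=h_\e\circ y_\e$. Let $z_\e(x)$ consist of the last $d-b$ coordinates of a measurably chosen supergradient of $h_\e$ at $y_\e(x)$. We work locally, off a nowhere dense definable set, and pass to a weak$^*$ limit $z(x)$. Linear inequalities pass to weak limits, so $z(x)\in Z(x)$ almost everywhere.

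Suppose that $y_\e(x)$ lies in $S_\alpha$ for all $x$. Let $\zeta$ be a step in $\R^b$. By (D3), the mean of $y_\e(x+\e\zeta)$ is
$$\bar y=y_\e(x)+\big(0,\ \tfrac12\e^2\E D^2\psi(x)(\zeta)+o(\e^2)\big).$$
Apply~\eqref{avg} to the splitting of $\bar y$ into $y_\e(x+\e\zeta)$, and bound $h_\e(\bar y)$ by means of the supergradient. We get
$$\frac{F_\e(x)-\E F_\e(x+\e\zeta)}{\e^2}+\tfrac12\langle z_\e,\E D^2\psi(\zeta)\rangle\ge\Gamma_\alpha\big(\Pi(\zeta,D\psi\,\zeta)\big)-q-o(1).$$
Pass to the limit in distributions and take absolutely continuous parts. Using a countable dense set of steps and $Q_{x,z}\ge0$, we see that $z(x)$ satisfies~\eqref{valid} almost everywhere.

It remains to obtain coherence. The \emph{shape} of a tuple of points is the list of vectors $(n_{i+1}-n_i)/\sum_j|n_{j+1}-n_j|$ for all simple cycles in the tuple, with $0/0=0$. For a tuple of wings, the shapes converge pointwise and boundedly. The vectors $z_\e$ satisfy the cycle inequalities exactly. Hence their weak limits satisfy them for the limit shape, almost everywhere.

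Fix the size of a tuple, the sets $S_\alpha$ in which each member must lie, and a rational ball $O$ in the space of shapes. Consider the $x$ for which some such tuple of germs tending to $0$ has its limit shape in $O$. These $x$ form a definable set, and definable choice gives a tuple of wings over its interior. Altogether this produces countably many wings, so one subsequence and one null set serve for all of them.

Let $x$ be outside this null set, and take any finite tuple of germs tending to $0$. Shrinking $O$ to its limit shape gives vectors in the compact set $Z(x)$ that satisfy~\eqref{valid} and~\eqref{coh} for this tuple. Tychonoff's theorem then gives a map on all germs.
\end{proof}

\subsection{The estimate near one scale}
\begin{lemma}\label{local}
For each $w$ there is $a>0$ with the following property. Let $(p^m)_{m\le n}$, $n\le\e^{-2}$, be a martingale in $D_\e$. Put $y_m=\e^{-w}p^m$ and $t_m=(n-m)\e^2$. Let $T$ be the first time at which $m=n$ or $y_m\notin[\e^a,\e^{-a}]^d$. Then, uniformly as $\e\to0$,
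$$\E\Big[\sum_{m<T}G_m+f_w(t_T,y_T)\Big]\le f_w(t_0,y_0)+o(1).$$
\end{lemma}
\begin{proof}
Take $X$ and $\theta$ from Proposition~\ref{approx}, with $\theta$ smaller than $1/10$ and than every positive $w_k$. Put
$$a=\theta/100,\qquad\tau=\e^a,\qquad\eta=\e^{\theta/3},\qquad R_l=[\e^a/l,\ l\e^{-a}]^d.$$

\emph{Test functions.} For each $t$, apply the proposition to the system of Lemma~\ref{system} and undo the factor $\tau/C$. Then subtract $\e^{\theta/2}\sum_{x\in X}(|y-x|^2+\e^{2\theta})^{1/2}$. Within $\e^\theta$ of $X$ this supplies a form $H\ge c\e^{-\theta/2}|\xi|^2$. That suffices there, because $\Gamma_\alpha(\zeta)\le C\E|\zeta|$. We obtain a concave $g_t$ with $|g_t-\bar f(t,\cdot)|\le\eta$ on $R_4$. At every $y\in R_1\cap S^-_\alpha$ it has a quadratic upper bound whose form satisfies
$$\tfrac12\E H(\zeta)\ge(1-\beta)\Gamma_\alpha(\Pi\zeta)-q(t,y)-\eta\qquad\text{for }|\zeta|\le\e^{-\theta}.$$
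Outside $R_2$, replace $g_t$ by the infimum of its tangent planes at points of $R_2$. Such a plane minus $\bar f$ is convex, at most $\eta$ at the point of tangency, and at least $-\eta$ on $R_4$. Hence
\begin{equation}\label{ext}
g_t(y)\ge\bar f(t,y)-C\eta\e^{-2a}(1+|y|)\quad\text{on }\Omega.
\end{equation}

\emph{One stage.} Let $m<T$ and $\zeta=(y_{m+1}-y_m)/\e$. Let $J_m$ be the event that $m<T$ and $|\zeta|>\e^{-\theta}/2$. Let $\tilde\zeta$ be $\zeta\mathbf 1_{J_m^c}$ minus its conditional mean. Use the quadratic bound off $J_m$ and concavity on $J_m$. Since $\E_mH(\zeta\mathbf 1_{J_m^c})\ge\E_mH(\tilde\zeta)$, we get
\begin{equation}\label{stage}
G_m+\E_mg_t(y_{m+1})\le g_t(y_m)+\e^2q(t,y_m)+o(\e^2)+C\e\,\E_m\big[|p^{m+1}-p^m|;J_m\big].
\end{equation}
The concave function $\sum_k\sqrt{y_k}$ is at most $C\e^{-a}$ on $R_1$. On $J_m$ its value at $y_{m+1}$ is below its tangent plane at $y_m$ by at least $c\e^{2a+2-2\theta}$. Hence $\e^2\sum_m\mathbb P(J_m)\le C\e^{2\theta-3a}$. By the Cauchy--Schwarz inequality, the last terms in~\eqref{stage} have expected sum $o(1)$.

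\emph{Blocks.} Divide the stages before $T$ into blocks $m_0\le m<m_1$ of length $\lfloor\tau^{10}/\e^2\rfloor$, the last one being cut at $T$. In each block use $t=t_{m_0}$. There are $O(\e^{-10a})$ blocks. By~\eqref{ext}, replacing $g_t$ by $\bar f(t,\cdot)$ at their ends costs $O(\eta\e^{-13a})=o(1)$ in total.

Next replace $q(t,y_m)$ by $q(t,y_{m_1})$. The function $f_w$ is concave in $y$ and non-decreasing in time. So the expected cost in one block is at most
$$\tau^9\,\E\big[f_w(t_{m_0}+\tau,y_{m_0})-f_w(t_{m_1}+\tau,y_{m_1})\big].$$
These terms telescope to $O(\tau^9)$, because $|\Pi y_m|\le2$. Finally, \eqref{time} gives
$$\bar f(t,y_{m_1})-(t-t_{m_1})\,q(t,y_{m_1})\ge\bar f(t_{m_1},y_{m_1})-C\tau^4(t-t_{m_1}).$$
Summing over the blocks proves the inequality with $\bar f$ in place of $f_w$. Along the martingale these two functions differ by $O(\sqrt\tau)$.
\end{proof}

\subsection{A maximum principle and the end of the proof}
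Deleting the states of probability zero, we assume that the prior $p^*$ has full support. Choose the ultrafilter so that $f_0(1,p^*)=\liminf V_N(p^*)/\sqrt N$.

For $\delta>0$, call $w\in[0,2]^d$ \emph{bad} if there is a sequence of triples $(\e,n,p)$, with $\e\to0$, $n\le\e^{-2}$, and $p\in D_\e$, along which
$$\frac{\log p_k}{\log\e}\to w_k\ \text{ for all }k,\qquad U_\e(n,p)-f_w(n\e^2,\e^{-w}p)\ge\delta-o(1).$$
Suppose that $V_N(p^*)/\sqrt N$ diverges. Then, by~\eqref{VU}, $w=0$ is bad for suitable $\beta$ and $\delta$. By~\eqref{mono} and a diagonal argument, the limit of an increasing sequence of bad vectors is bad. Every chain of bad vectors therefore has a bad supremum. By Zorn's lemma there is a maximal bad $w$.

Take its sequence, and apply Lemma~\ref{local} to nearly optimal martingales. The variable
$$\Delta=U_\e(n-T,p^T)-f_w(t_T,y_T)$$
satisfies $\Delta\le C$ and $\E\Delta\ge\delta-o(1)$. By Markov's inequality, $p^T_k\le p_k\log(1/\e)$ for all $k$ with probability $1-o(1)$. So some outcome satisfies these bounds and has $\Delta\ge\delta-o(1)$.

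For this outcome $T<n$, since otherwise $\Delta=0$. Hence $y_T$ has left the box. The bounds exclude an upward exit, so some coordinate of $y_T$ is below $\e^a$. Along a subsequence, the exponents of $p^T$ therefore converge to some $w'\in[0,2]^d$ with $w'\ge w$ and $w'\ne w$. By~\eqref{mono}, $w'$ is bad. This contradicts maximality and proves Theorem~\ref{th1}.\qed

\section{Lipschitz stratifications, gluing, and proof of Proposition~\ref{approx}}\label{s4}
We argue by induction on the dimension, together with the following statement. It says that coherent slopes are nearly the slopes of a concave function at a fixed $\e$.

\begin{proposition}\label{fibre}
Let $S_\alpha(\e)\subset\R^m$ be finitely many definable families, and fix $\nu$ and $\beta$. There is $c>0$ such that, for small $\e$, every coherent map $z$ from the bounded germs to $\B$ admits a concave function $\chi$ on $\R^m$ with
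$$\partial\chi\subset Z+\e^c\B\ \text{ everywhere},\qquad\partial\chi\subset(1-\beta)Z_\alpha+\beta Z+\e^c\B\ \text{ on }S^-_\alpha\cap B(0,1).$$
Here $Z$ is the closed convex hull of all values of $z$, and $Z_\alpha$ is that of its values on the germs lying in $S_\alpha$.
\end{proposition}

Subsection~\ref{AV} derives Proposition~\ref{fibre} from Proposition~\ref{approx} in the same dimension. Subsection~\ref{VA} derives Proposition~\ref{approx} in dimension $d$ from Proposition~\ref{fibre} in dimensions $1\le m<d$. Both steps move concave functions along flows, so we begin with that. When convenient, a concave function is extended to the whole space by the infimum of its tangent planes.

\subsection{Moving concave functions along flows}
We need two geometric facts. Both hold uniformly in definable families, with one constant for the whole family.
\begin{enumerate}
\item[(L1)] A definable subset of $\R^d$ of dimension less than $d$ is a finite union of points and of graphs of $C$-Lipschitz $C^1$ maps over open subsets of linear subspaces (Kurdyka and Parusi\'nski~(2006)~\cite{KP}).
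\item[(L2)] A compact definable set $\Sigma$ has a filtration by closed definable sets $\Sigma^0\subset\Sigma^1\subset\dots\subset\Sigma$, whose \emph{strata} $\Sigma^k\setminus\Sigma^{k-1}$ are empty or $k$-dimensional $C^1$ manifolds, with the following property. Each vector $v$ tangent to $\Sigma^k\setminus\Sigma^{k-1}$ at $y$ is the value at $y$ of a definable vector field on the ambient space that is tangent to all strata and has Lipschitz constant at most $C|v|/\dist(y,\Sigma^{k-1})$.
\end{enumerate}
The uniform stratification in (L2) is due to Halupczok and Yin~(2018)~\cite{HY}. The fields come from Parusi\'nski~(1988)~\cite[Proposition~1.5]{P}, applied to the field equal to $v$ at $y$ and to $0$ on $\Sigma^{k-1}$. They can be chosen definable by Parusi\'nski and Rainer~(2023)~\cite[Theorem~B]{PR}; for a family, apply that theorem to the disjoint union of its members, placed far apart. The flows of these fields preserve $\Sigma$, and hence each component of its complement.

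\begin{lemma}\label{dc}
Let $\varphi$ range over a definable family of $1$-Lipschitz functions on $\R^d$, and let $0<\delta<1/3$. There are a smooth $1$-Lipschitz $\tilde\varphi$ with $|\tilde\varphi-\varphi|\le2\delta$ and a function $\Theta$ with Lipschitz constant at most $C\log^C(1/\delta)$ such that $\Theta\pm\tilde\varphi$ are convex on $\B$.
\end{lemma}
\begin{proof}
We use induction on $d$. By scaling, $\B$ may be replaced by any fixed ball. First replace $\varphi$ by its Lasry--Lions regularization~\cite{LL}. It is definable, $1$-Lipschitz, within $\delta$ of $\varphi$, and has a $C/\delta$-Lipschitz gradient.

\emph{Vector fields.} Apply (L2) to the graph of $\varphi$ over $[-3,3]^d$. Projecting gives sets $X^0\subset\dots\subset X^d$ in the cube, and $X^0$ contains the corners. A field tangent to the strata has the form $(W,\langle\nabla\varphi,W\rangle)$. Let $\|W\|$ be its Lipschitz constant as a function on the cube. At a point $y$ where the Hessian $H$ of $\varphi$ exists, comparing the increments of the two components gives
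\begin{equation}\label{HW}
|HW(y)|\le2\|W\|.
\end{equation}

\emph{Defining maps.} Decompose the projected strata of dimension less than $d$ by (L1). Then decompose the frontiers of the pieces, and so on. For each piece $\{y''=h(y')\}$, extend $h$ to a definable Lipschitz map on the whole subspace, and put $\ell(y)=y''-h(y')$. For a point $x$ put $\ell(y)=y-x$.

Let $|y|\le2$ and $d_k=\dist(y,X^k)$. We claim that for each $k<d$ there are a map $\ell_k$ in this list and a point $y_k\in X^k$ such that $|y-y_k|=|\ell_k(y)|\le Cd_k$ and $T_k=\ker D\ell_k(y)$ is tangent to the stratum at $y_k$. Start with the piece containing a nearest point of $X^k$. If $y'$ is in its base, take $y_k=(y',h(y'))$. Otherwise the frontier of the piece is within $Cd_k$ of $y$, and we continue there.

\emph{The Hessian bound.} Put $r_k=\max(d_k,\delta)$. For a vector $\xi$ put $\Lambda=\sum_{k<d}|D\ell_k(y)\xi|^2/r_k$. We show that $|\langle H\xi,\xi\rangle|\le C\Lambda$ for almost every $y$. Note that $\dist(\xi,T_k)\le\sqrt{\Lambda r_k}$ and $T_0=\{0\}$. We construct fields $W_1,\dots,W_{d-1}$, tangent to the strata, such that
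$$\|W_k\|\le C\sqrt{\Lambda/r_{k-1}},\qquad |e_k|\le C\sqrt{\Lambda r_k},\qquad\text{where }e_k=\xi-\sum_{j\le k}W_j(y).$$
If $d_{k-1}\le2Cr_k$, take $W_k=0$. Otherwise $\dist(y_k,X^{k-1})\ge r_{k-1}/2$. Let $v$ be the projection of $\xi$ onto $T_k$, minus $\sum_{j<k}W_j(y_k)$. This vector is tangent at $y_k$, and $|v|\le C\sqrt{\Lambda r_{k-1}}$. Let $W_k$ be its extension by (L2). Then $|e_k|\le\dist(\xi,T_k)+Cr_k\sum_{j\le k}\|W_j\|$, as required.

Now $\xi=v_1+\dots+v_d$, with $v_k=W_k(y)=e_{k-1}-e_k$ for $k<d$ and $v_d=e_{d-1}$. We have
$$|v_k|\le C\sqrt{\Lambda r_{k-1}},\qquad|Hv_k|\le C\sqrt{\Lambda/r_{k-1}}.$$
For $k<d$ the second bound is~\eqref{HW}. For $k=d$ it follows from $|H|\le C/\delta$ and from $|H|\le C/d_{d-1}$, which is~\eqref{HW} for the top stratum. Since $r_k$ is non-increasing, $|\langle Hv_j,v_k\rangle|\le C\Lambda$ for $j\le k$. Thus, almost everywhere,
\begin{equation}\label{hess}
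|D^2\varphi(\xi)|\le C\sum_\ell\frac{|D\ell\,\xi|^2}{|\ell|+\delta}.
\end{equation}

\emph{The convex function.} Each $h$ depends on fewer than $d$ variables. Apply the induction hypothesis to its components with precision $\delta^{d+2}$. This gives $\tilde h$ and a common function $\Theta_h$. Put $\tilde\ell=y''-\tilde h(y')$. Let
$$\Psi(v)=\sum_j\sqrt{|v|^2+4^{-j}},$$
summed over integers $j$ with $\delta\le2^{-j}\le C$. This function is $C\log(1/\delta)$-Lipschitz, and $D^2\Psi\ge c/(|v|+\delta)$ on the relevant bounded set. Hence the Hessian of $\Psi(\tilde\ell)+C\log(1/\delta)\Theta_h$ is at least $c|D\tilde\ell\,\xi|^2/(|\ell|+\delta)$. By~\eqref{hess}, a multiple $\Theta_0$ of the sum of these functions satisfies
$$D^2\Theta_0+\mu\,\mathrm{Id}\ge\pm D^2\varphi,\qquad\mu=C\delta^{-1}\sum_h|Dh-D\tilde h|^2.$$
Along lines in direction $i$, the variation of $\partial_ih$ is bounded, by definability. That of $\partial_i\tilde h$ is at most $C\log^C(1/\delta)$. Integration by parts therefore gives $\int\mu\le C\delta^d$. After mollification at scale $\delta$, the function $\mu$ is bounded by a constant. It remains to take for $\tilde\varphi$ and $\Theta$ the mollifications of $\varphi$ and $\Theta_0+C|y|^2$.
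\end{proof}

\begin{lemma}\label{flow}
Fix exponents $c$ and $\nu$. Let $W=A+W'$ range over a definable family of vector fields on $100\B$, where $A$ is affine with linear part $A_0$, $|A_0|\le1$, and $W'$ is $\e^c$-Lipschitz. Let $\phi$ be its time-one map. Let $D$ be an open convex set whose trajectories stay in $99\B$ up to time one. For small $\e$ and every concave $1$-Lipschitz $\chi$, there is a concave $g$ on $D$ with
$$\partial g(y)\subset(e^{A_0})^T\,\overline{\mathrm{conv}}\ \partial\chi\big(B(\phi(y),\e^\nu)\big)+\e^{c/2}\B .$$
\end{lemma}
\begin{proof}
By Lemma~\ref{dc}, there are a smooth $C\e^c$-Lipschitz field $\tilde W$ within $\e^{\nu+1}$ of $W'$ and an $\e^{2c/3}$-Lipschitz function $\Theta$ such that $\Theta-\langle z,\tilde W\rangle$ is convex for all $|z|\le3$. Consider the operation
$$\chi\ \longmapsto\ \chi\big(y+h(A+\tilde W)(y)\big)-h\Theta(y).$$
It preserves concavity on $100\B$ for $3$-Lipschitz $\chi$, as one sees by writing $\chi$ as an infimum of affine functions. Perform it $1/h$ times, extending by tangent planes each time. The Lipschitz constant stays below $3$.

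As $h\to0$, we find that $g=\chi\circ\tilde\phi_1-\int_0^1\Theta\circ\tilde\phi_t\,dt$ is concave on $D$, where $\tilde\phi_t$ is the flow of $A+\tilde W$. Gronwall's inequality gives $|\tilde\phi_1-\phi|\le C\e^{\nu+1}$ and $D\tilde\phi_1=e^{A_0}+O(\e^c)$. The inclusion follows.
\end{proof}

\subsection{From small balls to large ones}\label{AV}
Assume Proposition~\ref{approx} in dimension $m$. We use an elementary observation. If $f,g$ are concave, $\partial f\subset Z$, and $|g-f|\le\delta$ on $B(y,r)$, then
\begin{equation}\label{slope}
\partial g(y)\subset Z+(2\delta/r)\B.
\end{equation}
It follows by comparing the increments of $f$ and $g$ along each radius.

Let $\Sigma(\e)$ consist of the boundary of the cube $[-1/\e,1/\e]^m$ and the parts of the boundaries of the $S_\alpha(\e)$ inside it. Apply (L2). The finite set $\Sigma^0(\e)$ consists of germs. Let $Y$ be the set of the bounded ones, together with $0$.

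For a bounded germ $o$ and $s\ge0$, the \emph{chart} $(o,s)$ is the substitution $n=o+\e^sy$. Call $(o,s)$ \emph{good} if the conclusion of Proposition~\ref{fibre} holds on $B(o,\e^s)$, with $Z$ and $Z_\alpha$ formed from the germs that are bounded in this chart. We must show that $(0,0)$ is good.

If $s>\nu$, then $(o,s)$ is good: take the linear function with slope $z(o)$. Indeed, if the ball meets $S^-_\alpha$, then $o$ lies in $S_\alpha$. By taking an infimum over $s$, it now suffices to prove the following.

\emph{Suppose that $(o',s')$ is good for all $o'\in Y$ and $s'>s$. Then for each $o\in Y$ there is $\theta>0$ such that $(o,s')$ is good for all non-negative $s'\in[s-\theta,s]$.}

\emph{Away from finitely many points.} Work in the chart $(o,s)$. The pairs $(\lim y,z(y))$, with $y$ a bounded germ, form a cyclically monotone relation. By Rockafellar's theorem they belong to the superdifferential of a concave function $f$ on $\R^m$. Constant germs show that $\partial f\subset Z$. Restricting $z$ to the germs $(x,\psi(x)+n)$ shows that $f$, $Z$, $Z_\alpha$, and $\gamma_\alpha=0$ form a system.

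Proposition~\ref{approx}, with $\nu+1$ in place of $\nu$, gives $X$, $\theta$, and $g$. The superdifferential of $g$ is generated by its gradients at nearby points of differentiability. By this and~\eqref{slope}, $g$ has the required slopes on $B(0,\e^{-\theta})$, except within $\e^\theta$ of $X$.

\emph{Near a point $x\in X$.} Choose $a\in(0,\theta/3)$ so that each germ of $Y$ that is bounded in the chart is within $\e^{2a}$ of its limit. We find a concave $\chi_x$ with the required slopes on $B(x,\e^a/2)$, using only germs that tend to $x$. If some $o'\in Y$ tends to $x$, this follows because $(o',s+a)$ is good.

Otherwise pass to the chart $(o+\e^sx,\,s+a/2)$. In it, the distances $d_k=\dist(0,\Sigma^k)$ satisfy $d_0\ge\e^{-a/3}$. There is an $\e^{a/4}$-Lipschitz field $W$ with $|W(0)|=1$ whose flow preserves the interiors of the $S_\alpha$ within $100\B$. To see this, take the first $k$ with $d_k\le d_{k-1}/(4C)$. Extend a unit tangent vector at a nearest point of $\Sigma^k$ by (L2), and normalize. If there is no such $k$, then $\Sigma$ misses $100\B$ and a constant field will do.

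The first step, applied in the new chart, gives a function with the required slopes away from finitely many points. Choose $t\in[0,1]$ so that $tW(0)$ is at a distance bounded below from these points. Lemma~\ref{flow}, with the field $tW$ and the constant field $A=tW(0)$, transports this function to $B(0,\e^{a/2})$. The flow and its inverse are $2$-Lipschitz, so the margin between $\nu$ and $\nu+1$ suffices. This gives $\chi_x$.

\emph{Gluing.} Return to the chart $(o,s)$. For some $c\in(0,\theta/3)$ the slopes of $\chi_x$ are within $\e^c$ of $\partial f(x)$. Normalize $\chi_x(x)=f(x)-10\e^\theta$. Then
$$\chi_x(y)\ge f(y)-\e^c|y-x|-10\e^\theta.$$
Put $\eta=\e^{c/2}$. The function $\chi_x$ is smaller than $g-\eta|y-x|$ where $|y-x|\le\e^\theta$, and larger where $|y-x|\ge\e^a/4$.

Take $g-\eta\sum_{x\in X}|y-x|$. On each $B(x,\e^a/2)$, replace its part $g-\eta|y-x|$ by the minimum of that part and $\chi_x$. The result is locally concave, hence concave. Each piece has the required slopes wherever it attains the minimum. So the result has them on $B(0,\e^{-\theta})$, with error $O(\eta)$. This proves Proposition~\ref{fibre} in dimension $m$.\qed

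\subsection{Reducing the exceptional set}\label{VA}
Assume Proposition~\ref{fibre} in dimensions less than $d$. We first prove Proposition~\ref{approx} with a closed definable set $X$ of dimension less than $d$, and then lower its dimension. Let $\varrho_r$ be a smooth mollifier supported in $r\B$. For a semi-concave $F$ the singular part of the Hessian is non-positive. So $D^2(F*\varrho_r)$ is at most the mollification of the pointwise Hessian.

\emph{The initial set.} A point $y$ belongs to $S_\alpha(\e)$ either for all $\e<\e_0(y)$ or for none of them. Choose a nowhere dense closed definable $X$ off which $\e_0$ is continuous and these alternatives are locally constant. Put $r=\e^{1/10}$ and $g=f*\varrho_r-r|y|^2$, and take $\theta$ small.

Let $y\in\Omega_\rho\cap S_\alpha(\e)$ and $\dist(y,X)\ge\rho$. By (D2), all points of $B(y,r)$ lie in $S_\alpha$ as constant germs. Averaging~\eqref{valid} with $b=d$ shows that $g$ fits $\alpha$ at $y$ with loss $0$. The term $-r|y|^2$ absorbs the Taylor remainder $O(\rho^{-2}r^{-2}|\xi|^3)$.

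\emph{The inductive step.} Suppose that the conclusion holds with a set $X$ of dimension $b$, $1\le b<d$, an exponent $\theta\le1/10$, a loss $\beta$, and a function $g_0$. Given a large integer $k$, we obtain it with a set $X'$ of smaller dimension and loss $\beta+2/k$. This suffices, since there are fewer than $d$ steps.

\emph{1. Choice of scales.} Off a set of smaller dimension, $X$ is a disjoint union of finitely many $b$-dimensional graphs $M$, each open in $X$. Near each $M$ use the coordinates $(x,n)$ given by $y=(x,\psi(x)+n)$. We shall construct $k$ functions, one for each of the scales $\lambda=\lambda_l=\e^{\theta/100^l}$, $l=1,\dots,k$, and average them. Given $\lambda$, put
$$r=\lambda^4,\qquad s=\lambda^{12},\qquad\omega=s^3/r.$$

Consider the sets $\tilde S_\alpha=\{(x,n):(x,\psi(x)+\omega n)\in S_\alpha(\e)\}$. Apply Proposition~\ref{fibre} to their fibres, with $x$ as a parameter, loss $1/k$, and exponent $\nu+1$. It gives an exponent $c$ and a definable threshold $\e_0(x)>0$.

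Also apply (L2) to the set $\Sigma(\e)$ formed by the boundary of $[-1/\e,1/\e]^d$ and, inside this cube, the boundaries of the $\tilde S_\alpha$ and the hyperplanes $n_i=0$. A field whose flow preserves the nowhere dense set $\Sigma$ is tangent to these hyperplanes. So the stratum through an interior point $(x,0)\notin\Sigma^{b-1}$ of the cube has tangent space $\R^b\times\{0\}$. By (D1), the limit of $\Sigma^{b-1}(\e)$ has dimension less than $b$. Hence, for $x$ off a nowhere dense set, we can decrease $\e_0(x)$ so that
$$\dist\big((x,0),\Sigma^{b-1}(\e)\big)\ge\e_0(x)\quad\text{for }\e<\e_0(x).$$

Let $X'\subset X$ be closed, definable, and of dimension less than $b$. We take it to contain all these exceptional sets and the discontinuities of $\e_0$, for all $M$ and $l$. Take $c$ common to all $M$ and $l$, and put
$$\eta=\max(\lambda_k,\e^c)^{1/2},\qquad\rho=\e^{\theta'},$$
where $\theta'>0$ is chosen last.

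Let $B_M$ be the base of the compact set $\{y\in M\cap\Omega_{\rho/2}:\dist(y,X')\ge\rho/2\}$. By (D2) there is $L=\rho^{-C}$, with $C$ independent of $\theta'$, for which the \emph{tubes}
$$\{\dist(x,B_M)\le3/L,\ |n|\le1/L\}$$
are well defined, disjoint, and contained in $\Omega_{\rho/4}$. We may also assume that $\|\psi\|_{C^3}\le L$ and $\e_0\ge1/L$ on them. Write $O^*(h)$ for a quantity bounded by $h$ times a fixed power of $L$. We choose $\theta'$ so small that all such powers below are less than $\eta^{-1/10}$.

\emph{2. Normal profiles.} Let $Z_\alpha(x)$ be the convex set of $z\in Z(x)$ satisfying~\eqref{valid}. We claim that, for almost every $x_1$ within $r$ of $B_M$, there is a function $\chi_{x_1}$ with the following properties. It is concave in $(x,n)$ on $\{|x-x_1|<3r,\ |n|<2s^3\}$, and its supergradients $(z',z)$ satisfy
\begin{equation}\label{prof}
\begin{gathered}
z'=O^*(\omega\eta^2),\qquad z\in Z(x_1)+O^*(\eta^2),\\
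z\in(1-\tfrac1k)Z_\alpha(x_1)+\tfrac1kZ(x_1)+O^*(\eta^2)\quad\text{at points of }S^-_\alpha.
\end{gathered}
\end{equation}

Work in the coordinates of $\tilde S_\alpha$. Proposition~\ref{fibre}, applied to the normalized coherent map at $x_1$, gives a suitable function $\chi(n)$ on the fibre over $x_1$. By (L2), the basis vectors $e_i$ of $\R^b$ at $(x_1,0)$ extend to $O^*(1)$-Lipschitz fields $W_i$. Within distance $100r$ we can recombine them so that the $x$-component of $W_i$ is exactly $e_i$.

Now centre at $(x_1,0)$ and take $r$ as the unit of length. On the space of triples $(a,x,n)$, $a\in\R^b$, consider the field $(0,\sum a_iW_i)$. It differs from the linear field $(0,a,0)$ by an $O^*(r)$-Lipschitz one. Apply Lemma~\ref{flow} to this field and to $\chi(n)$, and restrict the result to $a=-x$. For this $a$ the flow carries the fibre through $x$ to the central fibre. It is $2$-bi-Lipschitz and preserves the interiors of the $\tilde S_\alpha$. Finally return to the original units, scaling values like $n$, so that the $n$-slopes are unchanged. This gives~\eqref{prof}.

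\emph{3. Averaging along the graph.} Put
$$G(x,n)=\int f(x',\psi(x')+n)\,\varrho_r(x-x')\,dx'.$$
As a function of $y$, this is an average of compositions of $f$ with maps that are $O^*(r)$-close to the identity in $C^2$. Hence $G=f+O^*(r)$, and $G$ is semi-concave with constant $O^*(r)$.

Let $x_0$ range over a finite $s^5$-net in $B_M$. Put $\sigma_x(n)=\min_{z\in Z(x)}\langle z,n\rangle$. By the law of large numbers, we can choose finitely many points $x_i\in B(x_0,r)$ at which Step~2 applies and $F$ is twice differentiable, with the following property. The averages over $i$ of $\nabla F(x_i)$, of $D^2F(x_i)$, and of $\sigma_{x_i}$ on the unit sphere are within $s$ of the corresponding integrals against $\varrho_r(x_0-\cdot)$.

Let $\bar\chi$ and $\bar\sigma$ be the averages of $\chi_{x_i}$ and $\sigma_{x_i}$, and normalize $\bar\chi(x_0,0)=0$. For $|x-x_0|\le s$ and $|n|\le s^3$,
\begin{equation}\label{cmp}
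\begin{aligned}
G(x,n)-G(x,0)&\le\bar\sigma(n)+O^*(s/r)|n|,\\
\bar\chi(x,n)&\ge\bar\sigma(n)-O^*(\eta^2)|n|-\omega s.
\end{aligned}
\end{equation}

\emph{4. Gluing.} Let $\varphi(x)\in[0,1]$ be a smooth cutoff that equals $1$ within $1/L$ of $B_M$ and $0$ beyond $2/L$. Let $\kappa$ be $\varphi(x)\sqrt{|n|^2+s^{10}}$, cut off smoothly between $|n|=1/(2L)$ and $|n|=1/L$, and extended by zero outside the tubes. Then $\nabla\kappa=O^*(1)$ and $D^2\kappa\ge-O^*(1)$. In each tube define
\begin{align*}
P&=G(x,n)-\eta\kappa+\eta|n|^2+\lambda^3(1-2\varphi)&&\text{for }|n|\le\lambda,\\
P_{x_0}&=G(x,0)+\bar\chi(x,n)+\eta|x-x_0|^2-\lambda^3-s^4&&\text{for }|x-x_0|\le s,\ |n|\le s^3.
\end{align*}
Taking the minimum over all pieces defined at $y$, put
$$g_l=\min\{g_0-\eta\kappa,\ P,\ P_{x_0}\}-\eta\kappa-\sqrt\eta\,|y|^2.$$

Since $G-g_0=O^*(\lambda^4)$, we have $P>g_0-\eta\kappa$ where $\varphi=0$ or $|n|\ge\lambda/2$. The opposite inequality holds where $\varphi=1$ and $|n|\le s^3$. By~\eqref{cmp},
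$$P_{x_0}-P\ge\eta|n|/2+\eta|x-x_0|^2-2\omega s.$$
This is positive if $|n|\ge s^3/2$ or $|x-x_0|\ge s/2$. On the other hand, $P_{x_0}-P=-s^4+O^*(s^5)<0$ if $|n|\le s^5$ and $|x-x_0|\le s^5$.

Thus no local piece attains the minimum near the edge of its domain, and $g_l$ is continuous. If $x\in B_M$ and $|n|\le s^5$, the minimum is attained by some $P_{x_0}$.

Suppose that $P_{x_0}$ attains the minimum at $y$. Replace $\bar\chi$ by a tangent plane at this point, with slope $(z',z)$. This gives a smooth function of $y$ that touches $P_{x_0}$ from above. Its Hessian is $D^2_xG(x,0)-\langle z,D^2\psi(x)\rangle+2\eta\,\mathrm{Id}$, acting on the $x$-component $\xi_x$ of a vector $\xi$. By~\eqref{prof}, $z$ is within $O^*(\eta^2)$ of an average of vectors $z_i\in Z(x_i)$. The third derivatives of $G(\cdot,0)$ are $O^*(r^{-2})$, and $s/r^2=r$. So this Hessian is at most
\begin{equation}\label{Qbar}
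-\bar Q(\xi_x)+O^*(\eta)|\xi|^2,
\end{equation}
where $\bar Q\ge0$ is the average of the forms $Q_{x_i,z_i}$. Similarly, the gradient is within $O^*(\eta)$ of the average of the vectors $(\nabla F(x_i)-D\psi(x_i)^Tz_i,z_i)$.

The other pieces and $-\eta\kappa$ are semi-concave with constant $O^*(\eta)$. Because of the term $-\sqrt\eta|y|^2$, the function $g_l$ is therefore touched from above, at every point, by a function with negative Hessian. Hence $g_l$ is concave on $\Omega_{\rho/2}$. Also $g_l-f=O^*(\sqrt\eta)$ there.

\emph{5. Fitting.} Let $y\in\Omega_\rho\cap S^-_\alpha$ and $\dist(y,X')\ge\rho$. There are three cases.

(i) \emph{The point $y$ is not in the part $|n|<\lambda$ of any tube.} Then $\dist(y,X)\ge\e^\theta$. The function $g_l$ is at most $g_0-2\eta\kappa-\sqrt\eta|y|^2$, with equality at $y$. The added terms form a concave function with slope $O^*(\sqrt\eta)$. So $g_l$ fits with loss $\beta$.

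(ii) \emph{The point $y$ is in a tube and $|n|\le s^5$.} Then $x\in B_M$, and some $P_{x_0}$ attains the minimum. By~\eqref{prof} we may take $z_i\in(1-\frac1k)Z_\alpha(x_i)+\frac1kZ(x_i)$. The condition on the slope follows from~\eqref{valid}.

Let $\xi_n$ be the differential of the coordinate $n$ at $y$, applied to $\xi$. The Hessian of $-\eta\kappa$ at $y$ is at most $-|\xi_n|^2/s+O^*(\eta)|\xi|^2$. For $|\xi|\le\sqrt\e$ the Taylor remainders are $O^*(s^{-10}\sqrt\e)|\xi|^2\le\eta|\xi|^2$. By~\eqref{Qbar}, the quadratic upper bound therefore holds with
$$H(\xi)=\bar Q(\xi_x)+|\xi_n|^2/s.$$
The form $Q_{x,z}$ is affine in $z$ and non-negative. So~\eqref{valid} and the Lipschitz property of $\gamma_\alpha$ give, for $|\zeta|\le1/\rho$,
$$\tfrac12\E\bar Q(\zeta_x)\ge(1-\tfrac1k)\gamma_\alpha(y,\zeta)-O^*(r)-O^*(1)\,\E|\zeta_n|.$$
The last term is absorbed by $\E|\zeta_n|^2/(2s)$ at the cost of $O^*(s)$. So $g_l$ fits with loss $1/k$.

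(iii) \emph{The point $y$ is in a tube and $\lambda_l^{60}<|n|<\lambda_l$.} Use $H=0$ and any supergradient of $g_l$. By~\eqref{slope} it lies in $Z+O^*(\sqrt\eta)$.

The intervals $(\lambda_l^{60},\lambda_l)$ are disjoint, so case (iii) occurs for at most one $l$. All errors are $O^*(\sqrt\eta)\le\rho$. Hence $\frac1k\sum_lg_l$ fits $\alpha$ at $y$ with loss $\beta+2/k$ and error $\rho$. This completes the inductive step and the proofs of Propositions~\ref{approx} and~\ref{fibre}.\qed

\section{Sparse layers and proof of Theorem~\ref{th2}}\label{s5}
We modify Example~\ref{ex2} so that a profitable layer exists only for some horizons. Put $q_m=10^{-m^2}$ for $m\ge1$ and $q_\infty=0$. Player~1 chooses either $S$, which always pays $0$, or a pair $(i,q_m)$ with $i\in\{T,B\}$ and $m\le\infty$. Player~2 chooses $(j,b)\in\{L,R,D\}\times[0,1]$. Let $A^0,A^1$ be Zamir's matrices, let $A^2=0$, and let $x=\mathbf 1_{k=2}$. The action $(i,q_m)$ pays
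$$b^2-2bx+A^k_{ij}\ \text{ if }j\in\{L,R\},\qquad b^2-2bx+4q_mx-3q_m^2\ \text{ if }j=D.$$
Against $(\pi^*(p),p_2)$ every such action has expected payoff $-p_2^2$. So the game is almost-fair. The martingale representation of $V_N$ remains valid for compact action sets~\cite{G15}.

For the lower bound, take $p_2=2q_m$ and steps $\pm h(1,-1,0)$ with $h=5q_m^2$. Since $b^2-2bp_2\ge-4q_m^2$, each such step has $\V\ge q_m^2$. The random walk of Example~\ref{ex2} gives $V_N(p)\ge c(p)\sqrt N$ for $N=\lfloor(10h)^{-2}\rfloor$.

For the upper bound, fix $m$ and let $P=p+\xi$ with $\E\xi=0$. If $p_2\ge q_m/2$, the strategy $(\pi^*(p),p_2)$ gives
$$\V(P)\le\E\max\{C|\xi|-p_2^2,0\}\le Cq_m^{-2}\E|\xi|^2.$$
Otherwise use $(D,p_2)$. At the belief $P$, the action $(i,q_l)$ then pays
$$\xi_2^2+(P_2-q_l)(3q_l-P_2).$$
For $l>m$ the product is at most $q_{m+1}^2$. For $l\le m$ it is positive only if $\xi_2\ge q_l/2$, so it is at most $4\xi_2^2$. Summing over the stages gives
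$$V_N\le Cq_m^{-2}+Nq_{m+1}^2.$$
For $N=(q_mq_{m+1})^{-2}$ this yields $V_N/\sqrt N\le(C+1)q_{m+1}/q_m\to0$.\qed

\section{What remains open?}\label{s6}
\begin{itemize}
\item Does $(V_N-N\,\cav u)/\sqrt N$ converge in every finite game? Proposition~\ref{approx} does not involve $\cav u$. However, in general the orthant has to be replaced by a curved cone, for which we have no substitute for~\eqref{mono}.
\item Can $\Phi(p)$ be computed to a given precision from the payoff matrices? How slow can the convergence be? Our proof gives no rate.
\item Which orders of growth of $V_N$ occur in almost-fair games with many states when $\Phi=0$?
\end{itemize}

\end{document}
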